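\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dV}{\,\mathrm{d}V}
\newcommand{\dS}{\,\mathrm{d}S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

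\begin{document}

\title[A Weyl lower bound for the Helmholtz problem]
{Spurious Resonances of Plane Wave Methods and a Weyl Lower Bound
for Energy-Conserving Discretizations of the Helmholtz Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discretizations of the Helmholtz problem that conserve energy and
depend continuously on the wave number $k$. We prove that, in order to work on a
band $k_0\le k\le k_1$, such a scheme needs to leading order as many unknowns as
the Laplacian has eigenvalues in $[k_0^2,k_1^2]$, whatever its basis functions
are. The constant is sharp. Each missing unknown produces a spurious resonance,
that is, a wave number at which the matrix is singular or some outgoing wave is
computed with exactly the wrong sign. The partition of unity method and the plane
wave virtual element method have at least $ck^d$ spurious resonances in $[k/2,k]$
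as soon as $hk$ exceeds a constant, however many plane waves are used. Hence they
do not admit an $hp$-theory like that of polynomial finite elements. In a 2D model
problem, a dissipative stabilization removes the obstruction, and the same space
is then accurate on the whole band with $O(k)$ unknowns.
\end{abstract}

\maketitle

\section*{Introduction}

The partition of unity method (PUM) of Melenk and Babu\v{s}ka
\cite{Mel95,MB96,BM97} discretizes the Helmholtz equation in $d$ dimensions by the
standard Galerkin formulation, with hat functions multiplied by plane waves. The
plane wave virtual element method (PW-VEM) of Perugia, Pietra and Russo \cite{PPR}
carries the construction over to polygonal meshes. Both methods are attractive
because their elements can be many wavelengths wide. On a fixed mesh, smooth
solutions can then be approximated with $O(k^{d-1})$ functions, instead of the
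$O(k^d)$ needed with polynomials. This is the regime in which the PUM is used in
practice \cite{LBA02,SH06}.

No stability theory is available in this regime. The analysis in \cite{PPR}
requires $hk^2$ to be small. For a multiscale version of the PUM, Ma, Alber and
Scheichl \cite{MAS} prove quasi-optimality when the subdomains have size $O(1/k)$,
and report that this restriction seems unnecessary in computations. Polynomial
elements of degree $p$, on the other hand, are quasi-optimal uniformly in $k$ under
the conditions
\begin{equation}\label{eq:MS}
hk/p\le c_1,\qquad p\ge c_2\log k,
\end{equation}
which allow for large elements; see Melenk and Sauter \cite{MS10,MS11}, and
\cite{GMS26} for recent progress. The conclusions of \cite{PPR} suggest that a
similar theory could hold for the PW-VEM, and ask about other choices of the
stabilization term and of the projector.

In this paper we show that there is no such theory for the PUM or the PW-VEM, and
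that the reason has nothing to do with plane waves. We call a scheme
\emph{conservative} if it has the same energy balance as the continuous problem and
depends continuously on $k$. The standard Galerkin method with any basis that is
continuous in $k$ is of this kind. A \emph{spurious resonance} is a wave number at
which the matrix is singular or, for some datum, the computed outgoing wave is the
negative of the true one. Let $W(k)=(2\pi)^{-d}|B_1|\,|\Omega|\,k^d$ be the Weyl
function of the domain. Our results are the following.
\begin{itemize}
\item A conservative scheme with $N$ unknowns has at least
$W(k_1)-W(k_0)-N-O(k_1^{d-1}\log k_1)$ spurious resonances in $[k_0,k_1]$, counted
with multiplicity (Theorem~\ref{th:abstract}).
\item This is sharp. The least number of unknowns of a conservative scheme that is
accurate on $[k_0,k_1]$ for the impedance problem is
$W(k_1)-W(k_0)+O(k_1^{d-1/d})$ (Theorem~\ref{th:sharp}).
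\item For the PUM and the PW-VEM, $N$ can be replaced in the count by
$Ck_1^{d-1}h^{-1}\log(hk_1)$, \emph{independently of the number of plane waves}
(Theorem~\ref{th:pw}). Thus uniform quasi-optimality forces $hk\le C$.
\item For the propagation of a single plane wave through a disc, the PUM at a
spurious resonance is singular or has an error that is exponentially \emph{large}
in the number of directions (Theorem~\ref{th:disc}).
\end{itemize}

Resonances are known to affect particular constructions, such as the local
projectors in \cite{PPR,MPP} and the local Dirichlet problems in \cite{GDP}.
Singular polynomial Galerkin matrices are constructed on special meshes in
\cite{CFS}, and Babu\v{s}ka and Sauter \cite{BS00} showed that pollution cannot be
avoided by nine-point stencils. We are not aware of an earlier lower bound that
allows for arbitrary $k$-dependent basis functions. It cannot come from
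approximation theory, since the spaces may approximate all relevant solutions with
exponential accuracy. The ultra weak variational formulation, plane wave
discontinuous Galerkin methods and least squares methods
\cite{CD98,HMP11,MW99,HMP16} are uniquely solvable on every mesh. They are not
conservative, and our results show that this is essential for their efficiency.

The proof follows the Morse index of a Hermitian form as $k$ increases. Index
counts for the \emph{exact} problem are classical: see the Wittrick--Williams count
for dynamic stiffness matrices \cite{WW71}, Friedlander's formula for the
Dirichlet-to-Neumann map \cite{Fri91}, and Foster's theorem on lossless networks
\cite{Fos24}. The new ingredient is a form that couples the exact problem to the
discrete one, and whose kernel consists of the spurious resonances. Its index must
grow by about $W(k_1)-W(k_0)$, while the discrete unknowns can compensate for at
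most $N$ of this growth.

The paper is organized as follows. Section~\ref{sec:method} describes the model
problems and the class of schemes. Section~\ref{sec:analysis} contains the abstract
lower bound and its application to the PUM and the PW-VEM. Its optimality is proved
in Section~\ref{sec:sharp}. In Section~\ref{sec:stab} we compare, for one and the
same space, the Galerkin method with a dissipatively stabilized one.

\section{Conservative methods}\label{sec:method}

Let $\Omega\subset\IR^d$, $d\ge2$, be a bounded Lipschitz domain with boundary
$\Gamma$ and outer normal $\nu$. We write $L=\Delta+k^2$, denote by
$\N{\cdot}_{0,D}$ the norm of $L^2(D)$, and set
$\N{v}_{1,k}^2=\N{\nabla v}_{0,\Omega}^2+k^2\N{v}_{0,\Omega}^2$. Inner products are
linear in the first argument. Unless otherwise stated, $C$ and $c$ are positive
constants that depend only on $\Omega$ and on the parameters $\sigma$, $q$,
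$\rho_0$ introduced below.

\subsection{Model problems}\label{sec:model}

We consider
\begin{equation}\label{eq:helm}
Lu=0\quad\text{in }\Omega,\qquad
\partial_\nu u-\Lambda u=f\quad\text{on }\Gamma,
\end{equation}
for two choices of $\Lambda$. In both cases the variational formulation is: find
$u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:var}
b_k(u,v):=a_k(u,v)+i(F_ku,F_kv)_Y=(g,F_kv)_Y\qquad\forall v\in H^1(\Omega),
\end{equation}
where $a_k$ is Hermitian, $Y$ is a Hilbert space, $F_k:H^1(\Omega)\to Y$ is
compact, and $g\in Y$.

\smallskip\noindent\emph{Problem (I): impedance condition.} As in \cite{PPR}, take
$\Lambda=-ik$ and $f\in L^2(\Gamma)$. Then
\[
a_k(u,v)=\int_\Omega(\nabla u\cdot\conj{\nabla v}-k^2u\conj v)\dV,\qquad
Y=L^2(\Gamma),\qquad F_kv=k^{1/2}v|_\Gamma,\qquad g=k^{-1/2}f .
\]

\noindent\emph{Problem (S): exact radiation condition.} Here $\Omega$ is the unit
disc of $\IR^2$, and $\Lambda e^{in\vartheta}=\lambda_ne^{in\vartheta}$ with
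$\lambda_n=kH_n'(k)/H_n(k)$, where $H_n=H_n^{(2)}$ is the Hankel function that is
outgoing for the sign convention of (I). We recall that $\re\lambda_n\le0$, that
$\im\lambda_n=-2/(\pi|H_n(k)|^2)$, and that $|\lambda_n|\le C(k+|n|)$ for $k\ge1$;
see \cite{MS10}. Writing $v|_\Gamma=\sum v_ne^{in\vartheta}$, we have
$Y=\ell^2(\mathbb Z)$ and
\[
a_k(u,v)=\int_\Omega(\nabla u\cdot\conj{\nabla v}-k^2u\conj v)\dV
-2\pi\sum_n(\re\lambda_n)\,u_n\conj{v_n},\qquad
F_kv=\Big(\frac{2v_n}{|H_n(k)|}\Big)_n .
\]
By the Wronskian identity, the solution of \eqref{eq:var} is
$u=\sum\alpha_nJ_n(kr)e^{in\vartheta}$ with $g_n=2i\alpha_n|H_n(k)|/H_n(k)$. Let
$\bd(\theta)=(\cos\theta,\sin\theta)$ and $w_\theta(\bx)=e^{ik\bd(\theta)\cdot\bx}$.
With $\omega(\theta)=\frac1{2\pi}\sum i^{-n}\alpha_ne^{in\theta}$, the
Jacobi--Anger formula gives
\begin{equation}\label{eq:herglotz}
u=\int_0^{2\pi}\omega(\theta)\,w_\theta\,\mathrm d\theta,\qquad
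\N{\omega}_{L^1(0,2\pi)}\le\N{\alpha}_{\ell^2}=\tfrac12\N{g}_Y .
\end{equation}

In both problems,
\begin{equation}\label{eq:P1}
\begin{gathered}
a_k(v,v)\ge\N{\nabla v}_{0,\Omega}^2-k^2\N{v}_{0,\Omega}^2
\qquad\forall v\in H^1(\Omega),\\
\text{with equality, and with }F_kv=0,\text{ if }v\in H^1_0(\Omega).
\end{gathered}
\end{equation}
Moreover, $a_k$ and $F_k$ are continuous in $k>0$ in the operator norm. (For (S)
this follows from $k\,\partial_k\lambda_n=n^2-k^2-\lambda_n^2$ and from
$\big|\lambda_n+|n|\big|\le k$ for $n\ne0$.) Problem \eqref{eq:var} is uniquely
solvable for every $k>0$, and for $k\ge1$
\begin{equation}\label{eq:cont}
|b_k(u,v)|\le C\N{u}_{1,k}\N{v}_{1,k},\qquad \N{F_kv}_Y\le C\N{v}_{1,k};
\end{equation}
see \cite{Mel95,MS10}.

Let $N_D(k)$ and $N_N(k)$ be the numbers of eigenvalues smaller than $k^2$ of the
Dirichlet and of the Neumann Laplacian on $\Omega$. We use Weyl's law with
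Courant's remainder, which holds on bounded Lipschitz domains \cite{Cou20,NS05}:
\begin{equation}\label{eq:weyl}
|N_D(k)-W(k)|+|N_N(k)-W(k)|\le C(1+k)^{d-1}\log(2+k).
\end{equation}

\subsection{Conservative schemes and spurious resonances}

Let $I=[k_0,k_1]$ with $0<k_0<k_1$.

\begin{definition}
A \emph{conservative scheme} on $I$ with $N$ unknowns consists of Hermitian
$N\times N$ matrices $\sA_k$ and linear maps $\sF_k:\IC^N\to Y$, both continuous in
$k\in I$. The discrete problem is
\begin{equation}\label{eq:scheme}
(\sA_k+i\,\sF_k^*\sF_k)\,x=\sF_k^*g,
\end{equation}
and $\sF_kx$ is the approximation of $F_ku$.
\end{definition}

We require neither conformity nor locality, and no modulus of continuity. Hermitian
saddle point formulations and symmetric interior penalty methods with real
penalties are included.

Testing \eqref{eq:var} with $u$ gives $\N{F_ku}_Y^2=\im(g,F_ku)_Y$, and testing
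\eqref{eq:scheme} with $x$ gives the same identity for $\sF_kx$. Hence
\begin{equation}\label{eq:energy}
\N{g-2iF_ku}_Y=\N{g}_Y=\N{g-2i\,\sF_kx}_Y,\qquad \N{F_ku}_Y\le\N{g}_Y .
\end{equation}
Here $g$ is the incoming wave and $g-2iF_ku$ is the outgoing one. In problem (I)
they are $k^{-1/2}(\partial_\nu u\pm iku)$. Thus \eqref{eq:energy} says that the
scheme, like the exact problem, returns all the energy that it receives.

\begin{definition}\label{def:res}
Let $\mu(k)$ be the dimension of the space of pairs $(g,x)\in Y\times\IC^N$ that
satisfy \eqref{eq:scheme} and
\begin{equation}\label{eq:wrong}
g-2i\,\sF_kx=-(g-2iF_ku),
\end{equation}
where $u$ solves \eqref{eq:var}. If $\mu(k)>0$, we call $k$ a \emph{spurious
resonance} of multiplicity $\mu(k)$.
\end{definition}

At a spurious resonance, either the matrix in \eqref{eq:scheme} is singular or, by
\eqref{eq:energy} and \eqref{eq:wrong}, there is a datum $g\neq0$ such that
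\begin{equation}\label{eq:100}
\N{F_ku-\sF_kx}_Y=\N{g}_Y\ge\N{F_ku}_Y .
\end{equation}
The relative error is then at least $100\%$.

\subsection{Galerkin methods and the PUM}\label{sec:pum}

Let $\psi_1,\dots,\psi_N\in H^1(\Omega)$ be linearly independent and continuous in
$k\in I$, and let $V=V(k)$ be their span. The Galerkin method for \eqref{eq:var} in
$V$ is the conservative scheme with $\sA_k(r,s)=a_k(\psi_s,\psi_r)$ and
$\sF_kx=F_ku_h$, where $u_h=\sum_r x_r\psi_r$.

Let $\calT_h$ be a family of at most $\sigma h^{-d}$ disjoint open convex polytopes
of diameter at most $h\le1$, whose closures cover $\Omega$. We say that the
Galerkin method is \emph{of PUM type} if, on each $K\cap\Omega$ with
$K\in\calT_h$, every $\psi_r$ is a finite sum of products $Pw$, where $P$ is a
polynomial of degree at most $q$ and $Lw=0$. Since
$L(Pw)=2\nabla P\cdot\nabla w+(\Delta P)w$, induction on the degree gives
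\begin{equation}\label{eq:poly}
L^{q+1}v=0\quad\text{in }K\cap\Omega,\qquad\forall v\in V,\ K\in\calT_h .
\end{equation}
The \emph{classical PUM} is obtained for a conforming mesh of simplices that meet
$\Omega$, with vertices $\bx_j$ and hat functions $\varphi_j$, and for $p$ distinct
unit vectors $\bd_\ell$. Its basis functions are
\begin{equation}\label{eq:basis}
\varphi_j(\bx)\,e^{ik\bd_\ell\cdot(\bx-\bx_j)},\qquad \ell=1,\dots,p .
\end{equation}
They are linearly independent, because distinct exponentials are independent over
the polynomials. Multilinear or spline partitions of unity, and enrichments by
circular or evanescent waves, are of PUM type as well.

\subsection{The PW-VEM}\label{sec:vem}

We recall the method of \cite{PPR} for problem (I) on a convex polygon. Now
$\calT_h$ is a mesh of $\Omega$ made of polygons of diameter at most $h\le1$, each
star-shaped with respect to a ball of radius $\rho_0h$. The space $V_p(\calT_h)$ is
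spanned by the functions \eqref{eq:basis}, where the nodal functions $\varphi_j$
are linear on the edges and harmonic in the elements. The space of discontinuous
piecewise plane waves with the same directions is denoted by $V_p^*(\calT_h)$.

Let $a^K$ be the part of $a_k$ coming from $K$, and let $pw_1,\dots,pw_p$ be the
plane waves on $K$. The local matrices are $G_K(\ell,\ell')=a^K(pw_{\ell'},pw_\ell)$,
$B_K(\ell,r)=a^K(\psi_r,pw_\ell)$, and the matrix $D_K$ that expresses the
$pw_\ell$ in terms of the functions \eqref{eq:basis}. The elemental matrix that
approximates $a^K$ is
\begin{equation}\label{eq:vem}
B_K^*G_K^{-1}B_K+(\mathrm{Id}-P_K)^*M_K(\mathrm{Id}-P_K),\qquad
P_K=D_KG_K^{-1}B_K .
\end{equation}
The boundary terms are computed exactly. We allow any Hermitian positive
semidefinite stabilization matrices $M_K$ that are continuous in $k$. This includes
the choice made in \cite{PPR}.

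On large elements $G_K$ can be singular. We want to show that the method fails even
after this defect has been repaired. We therefore add unknowns $y_K,z_K\in\IC^p$
and define $\sA_k$ by the Hermitian form
\begin{equation}\label{eq:ext}
\sum_{K\in\calT_h}\Big[y_K^*G_Ky_K+(x_K-D_Ky_K)^*M_K(x_K-D_Ky_K)
+2\re\big(z_K^*(B_Kx_K-G_Ky_K)\big)\Big].
\end{equation}
Here $x$ is the coefficient vector of $u_h\in V_p(\calT_h)$, $x_K$ is its local
part, and $\sF_k(x,y,z)=F_ku_h$. This is a conservative scheme on every interval,
which we call the \emph{extended PW-VEM}. If $G_K$ is invertible, the equations
tested with $z_K$ and $y_K$ give
\[
y_K=G_K^{-1}B_Kx_K,\qquad z_K=y_K-G_K^{-1}D_K^*M_K(\mathrm{Id}-P_K)x_K .
\]
The remaining term $M_K(x_K-D_Ky_K)+B_K^*z_K$ is then the matrix \eqref{eq:vem}
applied to $x_K$. Hence the extended PW-VEM is equivalent to the PW-VEM whenever
the latter is defined.

\section{Analysis}\label{sec:analysis}

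The index $\ind\sA$ of a Hermitian matrix $\sA$ is the number of its negative
eigenvalues.

\subsection{Abstract result}

\begin{theorem}\label{th:abstract}
Consider a conservative scheme on $I=[k_0,k_1]$ with $N$ unknowns for problem {\rm(I)}
or {\rm(S)}. Let $Z$ be a subspace of $\ker\sF_{k_0}$ on which $\sA_{k_0}$ is
negative semidefinite, for instance $Z=\{0\}$. Then
\begin{equation}\label{eq:count}
\sum_{k\in I}\mu(k)\ \ge\ N_D(k_1)-N_N(k_0)-\ind\sA_{k_1}+\dim Z .
\end{equation}
In particular, if $k_1\ge2$,
\begin{equation}\label{eq:countN}
\sum_{k\in I}\mu(k)\ \ge\ W(k_1)-W(k_0)-N-Ck_1^{d-1}\log k_1 .
\end{equation}
\end{theorem}

\begin{proof}
On $X=H^1(\Omega)\times\IC^N$, endowed with a Hilbert norm independent of $k$, we
define the Hermitian form
\[
Q_k\big((u,x),(v,y)\big)=a_k(u,v)-y^*\sA_kx-i(\sF_kx,F_kv)_Y+i(F_ku,\sF_ky)_Y .
\]

We first identify its kernel. The pair $(u,x)$ belongs to it if and only if
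\begin{equation}\label{eq:kernel}
a_k(u,v)=i(\sF_kx,F_kv)_Y\quad\forall v\in H^1(\Omega),\qquad
\sA_kx=i\,\sF_k^*F_ku .
\end{equation}
Set $g=i(F_ku+\sF_kx)$, which is a rewriting of \eqref{eq:wrong}. With this $g$,
the two equations in \eqref{eq:kernel} are exactly \eqref{eq:var} and
\eqref{eq:scheme}. Since $g$ determines $u$, the map $(u,x)\mapsto(g,x)$ is an
isomorphism from $\ker Q_k$ onto the space of Definition~\ref{def:res}. Thus
$\dim\ker Q_k=\mu(k)$.

Next, consider the min-max values
\[
\kappa_j(k)=\inf_{E\subset X,\ \dim E=j}\ \max_{0\ne w\in E}
\frac{Q_k(w,w)}{\N{w}_X^2},\qquad j\ge1 .
\]
They are continuous in $k$, because $Q_k$ is continuous in norm. By \eqref{eq:P1},
$Q_k$ is the sum of a coercive form and a compact one, so that its essential
spectrum lies in $(0,\infty)$. Its nonpositive min-max values are therefore its
nonpositive eigenvalues, repeated according to multiplicity. In particular,
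\begin{equation}\label{eq:zero}
\#\{j:\ \kappa_j(k)=0\}=\mu(k).
\end{equation}

Let $u$ lie in the span of the first $N_D(k_1)$ Dirichlet eigenfunctions, and let
$x$ lie in the span of the eigenvectors of $\sA_{k_1}$ with nonnegative
eigenvalues. Then $F_{k_1}u=0$, and \eqref{eq:P1} gives
$Q_{k_1}((u,x),(u,x))\le0$. Hence
\[
\kappa_j(k_1)\le0\qquad\text{for }j\le n_1:=N_D(k_1)+N-\ind\sA_{k_1}.
\]
Now let $u$ be $L^2$-orthogonal to the first $N_N(k_0)$ Neumann eigenfunctions, and
let $x\in Z$. Then $\sF_{k_0}x=0$, and \eqref{eq:P1} gives
$Q_{k_0}((u,x),(u,x))\ge0$. These pairs form a subspace of codimension
$n_0:=N_N(k_0)+N-\dim Z$. Hence
\[
\kappa_j(k_0)\ge0\qquad\text{for }j>n_0 .
\]
Each $\kappa_j$ with $n_0<j\le n_1$ thus vanishes somewhere in $I$, and
\eqref{eq:zero} yields $\sum_{k\in I}\mu(k)\ge n_1-n_0$. This is \eqref{eq:count}.
The bound \eqref{eq:countN} follows from $\ind\sA_{k_1}\le N$ and \eqref{eq:weyl}.
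\end{proof}

\begin{corollary}\label{cor:N}
Let $k_1\ge2$. If a conservative scheme is uniquely solvable and satisfies
$\N{F_ku-\sF_kx}_Y<\N{g}_Y$ for all $k\in I$ and all $g\ne0$, then
\[
N\ge W(k_1)-W(k_0)-Ck_1^{d-1}\log k_1 .
\]
\end{corollary}

The accuracy required here is minimal: by \eqref{eq:energy}, the approximation
$\sF_kx=0$ already has an error of at most $\N{g}_Y$.

\begin{remark}\label{rem:jumps}
It does not help to add or delete basis functions as $k$ increases. Suppose that
this happens at finitely many wave numbers, at each of which the smaller scheme is
a restriction of the larger one. Deleting an unknown does not increase the number
of negative eigenvalues of $Q_k$, and adding one increases it by at most one. This
number is at least $N_D(k_1)$ at $k_1$, and at most $N_N(k_0)$ plus the initial
number of unknowns at $k_0$. Hence \eqref{eq:countN} remains true if $N$ is the
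total number of unknowns used along the band.
\end{remark}

For Galerkin methods, the error at a spurious resonance is inversely proportional
to the best approximation error, or larger. With $u$ the solution of
\eqref{eq:var}, we set
\[
\varepsilon=\sup_{\N{g}_Y=1}\ \inf_{v\in V}\N{u-v}_{1,k},\qquad
\beta=\inf_{0\ne w\in V}\ \sup_{0\ne v\in V}
\frac{|b_k(w,v)|}{\N{w}_{1,k}\N{v}_{1,k}} .
\]

\begin{lemma}\label{lem:blowup}
Let $k\ge1$ be a spurious resonance of a Galerkin method. Then
$\beta\le C\varepsilon^2$. If $\beta>0$, there is a datum with $\N{g}_Y=1$ and
$\N{u-u_h}_{1,k}\ge c/\varepsilon$.
\end{lemma}

\begin{proof}
Let $\beta>0$, take $g$ as in \eqref{eq:100} with $\N{g}_Y=1$, and set $e=u-u_h$.
For every $v\in V$, Galerkin orthogonality and \eqref{eq:cont} give
\[
1=\N{F_ke}_Y^2=\im b_k(e,e)=\im b_k(e,u-v)\le C\N{e}_{1,k}\N{u-v}_{1,k}.
\]
Thus $\N{e}_{1,k}\ge c/\varepsilon$. The standard estimate
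$\N{e}_{1,k}\le(1+C/\beta)\varepsilon$ and the bound $\beta\le C$ then imply
$\beta\le C\varepsilon^2$.
\end{proof}

\subsection{The index of plane wave spaces}

The bound \eqref{eq:countN} becomes void when the number of plane waves is large.
We now show that the index in \eqref{eq:count} stays bounded as this number grows.

\begin{lemma}\label{lem:point}
Let $r\ge1$ be an integer and $tk\ge1$. If $v\in L^2(B_t(\bx))$ satisfies $L^rv=0$
in $B_t(\bx)$, then
\[
|v(\bx)|^2\le C\,k^{d-1}t^{-1}\N{v}_{0,B_t(\bx)}^2,
\]
where $C$ depends only on $d$ and $r$.
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\chi$ on $\IR$ with $0\le\chi\le\chi(0)=1$, whose
Fourier transform is supported in $[-1/(2r),1/(2r)]$. Set
\[
\gamma(s)=\frac{\chi(t(s-k))+\chi(t(s+k))}{1+\chi(2tk)} .
\]
Then $\gamma$ is even and entire of exponential type at most $t/(2r)$, it satisfies
$\gamma(\pm k)=1$, and $0\le\gamma\le2$ on $\IR$. The functions
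\[
\gamma_0(s)=1-(1-\gamma(s))^r,\qquad
\gamma_1(s)=\frac{(1-\gamma(s))^r}{(k^2-s^2)^r}
\]
are thus even, entire of type at most $t/2$, and bounded on $\IR$. For
$\zeta\in\IC^d$ one has $|\im\sqrt{\zeta\cdot\zeta}|\le|\im\zeta|$. By the
Paley--Wiener--Schwartz theorem, $\gamma_0(|\xi|)$ and $\gamma_1(|\xi|)$ are
therefore the Fourier transforms of distributions $\Psi$ and $T$ supported in
$\conj{B_{t/2}(0)}$. By construction, $\delta_0-\Psi=L^rT$. Since $v$ is smooth by
ellipticity,
\[
v(\bx)-(\Psi*v)(\bx)=(T*L^rv)(\bx)=0 .
\]
Finally, $|\gamma_0|\le r\gamma$ on $\IR$, so that
\[
\N{\Psi}_{0,\IR^d}^2\le C\int_\IR\chi(t(s-k))^2|s|^{d-1}\,\mathrm ds
\le C(k^{d-1}t^{-1}+t^{-d})\le Ck^{d-1}t^{-1}.
\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

The next proof uses the classical device of estimating a dimension by integrating
the reproducing kernel; see, e.g., \cite{Li80}. For a bounded Lipschitz domain $D$,
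we denote by $\calE$ Stein's extension operator \cite[Ch.~VI]{Ste70}. It is bounded
from $L^2(D)$ to $L^2(\IR^d)$ and from $H^1(D)$ to $H^1(\IR^d)$. Both norms are at
most a constant $C_\calE$ that depends only on the Lipschitz character of $D$.

\begin{proposition}\label{prop:index}
Let $h\le1$ and $hk\ge2$. Let $\Sigma\supset\partial D$ be a closed set whose
neighbourhoods $\Sigma_t=\{\bx\in\IR^d:\dist(\bx,\Sigma)<t\}$ satisfy
$|\Sigma_t|\le\sigma_1t/h$ for $0<t\le h$. Let $E\subset H^1(D)$ be a
finite-dimensional space such that
\[
L^rv=0\ \text{ in }D\setminus\Sigma,\qquad
\N{\nabla v}_{0,D}\le k\N{v}_{0,D}\qquad\forall v\in E .
\]
Then $\dim E\le Ck^{d-1}h^{-1}\log(hk)$, where $C$ depends only on $d$, $r$,
$\sigma_1$, $C_\calE$ and an upper bound for $|D|$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_n$ be an $L^2(D)$-orthonormal basis of $E$, and let
$\varrho=\sum_i|v_i|^2$, so that $n=\int_D\varrho\dV$. Set
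$t(\bx)=\min\{\dist(\bx,\Sigma),h\}$ and $S=\{\bx\in D:\ t(\bx)<1/k\}$.

For $\bx\in D\setminus S$, $\varrho(\bx)$ is the maximum of $|v(\bx)|^2$ over the
unit sphere of $E$. Lemma~\ref{lem:point} gives
$\varrho(\bx)\le Ck^{d-1}/t(\bx)$. We split $D\setminus S$ into the set where $t=h$
and at most $1+\log_2(hk)$ layers $2^{-j-1}h\le t<2^{-j}h$. The $j$-th layer has
measure at most $\sigma_12^{-j}$. Hence
\begin{equation}\label{eq:interior}
\int_{D\setminus S}\varrho\dV
\le Ck^{d-1}\,\frac{|D|+2\sigma_1(1+\log_2(hk))}{h}.
\end{equation}

To treat $S$, let $\eta=\min\{d^{-1/2},\pi/(2C_\calE)\}$, and consider the cubes of
a grid of side $\eta/k$ that meet $S$. They lie in $\Sigma_{2/k}$, so their number
is $n_S\le2\sigma_1\eta^{-d}k^{d-1}/h$. Let $P_S$ be the orthogonal projection of
$L^2(\IR^d)$ onto the span of their characteristic functions. Since $k\ge1$, we
have $\N{\nabla\calE v_i}_{0,\IR^d}^2\le2C_\calE^2k^2$. The Poincar\'e inequality
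on the cubes gives
\[
\N{v_i}_{0,S}^2\le\N{P_S\calE v_i}_{0,\IR^d}^2
+\Big(\frac{\eta}{\pi k}\Big)^2\N{\nabla\calE v_i}_{0,\IR^d}^2
\le\N{P_S\calE v_i}_{0,\IR^d}^2+\frac12 .
\]
The operator $P_S\calE$ has rank at most $n_S$ and $L^2$-norm at most $C_\calE$.
Its squared Hilbert--Schmidt norm is thus at most $C_\calE^2n_S$. Summing over $i$
we get $\int_S\varrho\dV\le C_\calE^2n_S+n/2$, which, together with
\eqref{eq:interior}, proves the assertion.
\end{proof}

\subsection{Resonances of the PUM and of the PW-VEM}

\begin{theorem}\label{th:pw}
Consider a method of PUM type for problem {\rm(I)} or {\rm(S)}, or the extended
PW-VEM for problem {\rm(I)}. If $hk_1\ge2$, then
\begin{equation}\label{eq:countpw}
\sum_{k_0\le k\le k_1}\mu(k)\ \ge\ W(k_1)-W(k_0)-C\,k_1^{d-1}\,\frac{\log(hk_1)}{h}.
\end{equation}
Consequently, there are constants $C_1>0$ and $C_2\ge2$ such that, whenever
$hk_1\ge C_2$, the interval
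\[
J=\big[k_1-C_1h^{-1}\log(hk_1),\ k_1\big]\subset[k_1/2,k_1]
\]
contains a spurious resonance, and $[k_1/2,k_1]$ contains at least $W(k_1)/2$ of
them, counted with multiplicity. The constants $C$, $C_1$, $C_2$ are independent of
$h$, $k_0$, $k_1$, of the number and choice of the enrichment functions, and of the
matrices $M_K$.
\end{theorem}

\begin{proof}
Since $\log k_1\le\log(hk_1)+1/h\le3h^{-1}\log(hk_1)$, the bounds \eqref{eq:count}
and \eqref{eq:weyl} reduce \eqref{eq:countpw} to
\begin{equation}\label{eq:goal}
\ind\sA_{k_1}-\dim Z\le Ck_1^{d-1}h^{-1}\log(hk_1)
\end{equation}
for a suitable $Z$.

For a method of PUM type we take $Z=\{0\}$. There is a subspace $E\subset V(k_1)$
of dimension $\ind\sA_{k_1}$ on which $a_{k_1}$ is negative definite. Let
$\Sigma=\Gamma\cup\bigcup_K\partial K$. The $t$-neighbourhood of the boundary of a
convex set of diameter at most $h$ has measure at most $Cth^{d-1}$ for $t\le h$.
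Hence $|\Sigma_t|\le Ct/h$. By \eqref{eq:P1} and \eqref{eq:poly},
Proposition~\ref{prop:index} applies with $D=\Omega$ and $r=q+1$, and gives
\eqref{eq:goal}.

For the extended PW-VEM we take $Z=\{(0,0,z)\}$. It has dimension $p\,\#\calT_h$,
and both $\sF_k$ and the form \eqref{eq:ext} vanish on it. The form \eqref{eq:ext}
is nonnegative if $z=0$ and each $y_K$ lies in the span of the eigenvectors of
$G_K$ with nonnegative eigenvalues. These conditions define a subspace of
codimension $p\,\#\calT_h+\sum_K\ind G_K$. Thus
\[
\ind\sA_{k_1}-\dim Z\le\sum_{K\in\calT_h}\ind G_K(k_1).
\]
The domains $D=h^{-1}K$ have diameter at most $1$ and are star-shaped with respect
to balls of radius $\rho_0$, so they are uniformly Lipschitz. We apply
Proposition~\ref{prop:index} on $D$ with $\Sigma=\partial D$, $r=1$, and with
$(1,hk_1)$ in place of $(h,k)$. This yields $\ind G_K(k_1)\le Chk_1\log(hk_1)$.
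Since $\#\calT_h\le Ch^{-2}$, we obtain \eqref{eq:goal}.

The remaining assertions follow from \eqref{eq:countpw}, because
$W(k_1)-W(k_0)\ge W(1)\,k_1^{d-1}(k_1-k_0)$ and
$W(k_1)-W(k_1/2)\ge\frac34W(k_1)$.
\end{proof}

We now let $p\to\infty$ on a fixed mesh, for problem (I) on a convex polytope.
Assume that the directions become dense, in the sense that
$\max_{|\bd|=1}\min_\ell|\bd-\bd_\ell|\to0$. Let $PW_p(k)$ be the span of the $p$
global plane waves, and set
\[
\varepsilon_p=\sup_{k\in J}\ \sup_{\N{g}_Y=1}\ \inf_{w\in PW_p(k)}\N{u-w}_{1,k}.
\]

\begin{corollary}\label{cor:p}
Let $hk_1\ge C_2$. Then $\varepsilon_p\to0$, and for every $p$ each of the following
statements holds at some wave number in $J$.
\begin{itemize}
\item[{\rm i)}] The classical PUM has inf-sup constant $\beta\le C\varepsilon_p^2$.
It is singular, or there is a datum with $\N{g}_Y=1$ and
$\N{u-u_h}_{1,k}\ge c/\varepsilon_p$.
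\item[{\rm ii)}] The extended PW-VEM is singular, or there is a datum with
$\N{g}_Y=1$ and $\N{u-u_h}_{1,k}\ge c$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\varepsilon_p\not\to0$. Along a subsequence there are wave numbers
$k^{(p)}\to k$ in $J$ and unit data $g_p\rightharpoonup g$, whose solutions $u_p$
stay at a distance at least $\delta>0$ from $PW_p(k^{(p)})$. Since $F_k$ is compact
and the problem is continuous in $k$, $u_p$ converges in $H^1(\Omega)$ to a
solution $u$ of $Lu=0$. On a convex domain, finite sums of plane waves are dense
among such solutions in the $H^1$-norm \cite{Weck04}. Choose such a sum close to
$u$, and replace $k$ by $k^{(p)}$ and each direction by the nearest $\bd_\ell$. For
large $p$ this gives a contradiction.

Since $\sum_j\varphi_j=1$, the PUM space contains $PW_p(k)$. Hence i) follows from
Theorem~\ref{th:pw} and Lemma~\ref{lem:blowup}. Statement ii) follows from
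Theorem~\ref{th:pw}, \eqref{eq:100} and \eqref{eq:cont}.
\end{proof}

The space $PW_p(k)$ is contained in both $V_p(\calT_h)$ and $V_p^*(\calT_h)$. The
error bound of \cite[Th.~2.1]{PPR}, which is the sum of the best approximation
errors in these two spaces, can therefore not hold with a constant that is uniform
in $k\in J$ and in large $p$. In particular, for no choice of $c_1$ and $c_2$ do
the conditions \eqref{eq:MS} imply uniform quasi-optimality of the PUM or of the
PW-VEM.

\begin{remark}
One may also replace the projector of the PW-VEM, or use an indefinite
stabilization. As long as the resulting matrix is Hermitian and continuous in $k$,
Corollary~\ref{cor:N} applies with $N\le Cp\,h^{-2}$ if the number of vertices per
element is bounded. For large $k$, such a method needs $p\ge c\,(hk)^2$ directions
in order to work on $[k/2,k]$.
\end{remark}

\section{Optimality of the lower bound}\label{sec:sharp}

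We show that the leading term in Corollary~\ref{cor:N} is attained. The space
consists of eigenfunctions and of corrections driven from the boundary, in the
spirit of component mode synthesis \cite{CB68}. It is not meant as a practical
method.

\begin{theorem}\label{th:sharp}
Consider problem {\rm(I)}, and let $k_1\ge2$ and $0<\tau<1$. There is a Galerkin
method on $I=[k_0,k_1]$ with
\[
N\le W(k_1)-W(k_0)+C\tau^{1-d}k_1^{d-1/d}
\]
unknowns that is uniquely solvable and satisfies
$\N{F_k(u-u_h)}_Y\le\tau\N{g}_Y$ for all $k\in I$ and $g\in Y$.
\end{theorem}

\begin{proof}
Let $\delta=k_1^{-1/d}$. We split $H^1(\Omega)=E^-\oplus E^0\oplus E^+$, where
$E^-$, $E^+$ and $E^0$ are the closed spans of the Neumann eigenfunctions with
eigenvalues below $k_0^2-\delta k_1^2$, above $(1+\delta)k_1^2$, and in between.
The splitting is orthogonal for every $a_k$. Checking on each eigenfunction, we
find
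\begin{equation}\label{eq:definite}
\N{v}_\pm^2:=\pm a_k(v,v)\ge\tfrac{\delta}{3}\N{v}_{1,k_1}^2
\qquad\forall v\in E^\pm,\ k\in I .
\end{equation}
We can thus define $S_k^\pm:L^2(\Gamma)\to E^\pm$ by
$a_k(S_k^\pm\phi,v)=(\phi,v)_\Gamma$ for all $v\in E^\pm$.

For a small $t>0$, partition $\Gamma$ into at most $Ct^{1-d}$ sets of diameter at
most $t$ and measure at least $ct^{d-1}$. Let $U$ be the space of piecewise
constants, and let $\phi^\perp$ be the component of $\phi\in L^2(\Gamma)$
orthogonal to $U$. For $v\in H^1(\Omega)$ we have
$\N{v^\perp}_{0,\Gamma}^2\le Ct|v|_{H^{1/2}(\Gamma)}^2\le Ct\N{v}_{1,k_1}^2$.
Together with \eqref{eq:definite}, this gives
\begin{equation}\label{eq:tail}
\N{S_k^\pm\phi^\perp}_\pm^2\le Ct\delta^{-1}\N{\phi}_{0,\Gamma}^2 .
\end{equation}
We take $V(k)=S_k^-U\oplus E^0\oplus S_k^+U$. The maps $S_k^\pm$ are continuous in
$k$, and their kernels do not depend on $k$. Hence $V(k)$ has a basis that is
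continuous in $k$.

Let $u_h=u^-+u^0+u^+$ be any Galerkin solution for the datum $f$, and set
$\phi=f-iku_h|_\Gamma$. Then $a_k(u_h,v)=(\phi,v)_\Gamma$ for all $v\in V(k)$. In
particular $(\phi,u_h)_\Gamma$ is real, so that
$\N{\phi}_{0,\Gamma}\le\N{f}_{0,\Gamma}$. Moreover, $z^\pm=S_k^\pm\phi-u^\pm$ is
$a_k$-orthogonal to $S_k^\pm U$. It follows that
$\N{z^\pm}_\pm\le\N{S_k^\pm\phi^\perp}_\pm$, and that
$(\chi,z^\pm)_\Gamma=a_k(S_k^\pm\chi^\perp,z^\pm)$ for all $\chi\in L^2(\Gamma)$.
Using \eqref{eq:tail} for $\phi$ and for $\chi$, we get
\[
\N{z^\pm}_{0,\Gamma}\le Ct\delta^{-1}\N{f}_{0,\Gamma}.
\]
Let $z=z^-+z^+$. The function $\tilde u=u_h+z=S_k^-\phi+u^0+S_k^+\phi$ satisfies
$a_k(\tilde u,v)=(\phi,v)_\Gamma$ for all $v\in H^1(\Omega)$. It therefore solves
problem (I) with datum $f+ikz$. By \eqref{eq:energy},
$\N{\tilde u-u}_{0,\Gamma}\le\N{z}_{0,\Gamma}$, whence
\[
k\N{u-u_h}_{0,\Gamma}\le2k\N{z}_{0,\Gamma}\le Ck_1t\delta^{-1}\N{f}_{0,\Gamma}.
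\]
The choice $t=c\tau\delta/k_1$ gives the asserted error bound. If $f=0$, then
$\phi=0$ and $z=0$, so that $u_h=\tilde u=0$. This proves unique solvability.

Finally, \eqref{eq:weyl} gives
$\dim E^0\le W(k_1)-W(k_0)+C\delta k_1^d+Ck_1^{d-1}\log k_1$, and
$\dim U\le C(k_1/(\tau\delta))^{d-1}$. Both $\delta k_1^d$ and $(k_1/\delta)^{d-1}$
are equal to $k_1^{d-1/d}$.
\end{proof}

\section{Stabilization term}\label{sec:stab}

The data in Corollary~\ref{cor:p} are only known to lie in $L^2(\Gamma)$. In this
section we show that the PUM can fail for a single plane wave, and that dissipation
is all that it lacks.

We consider problem (S) and the classical PUM space $V$ with $p=2m+1$ directions
$\bd_\ell=\bd(2\pi\ell/p)$. The triangles cover the disc, have diameter at most
$h\le1$, and contain a ball of radius $\rho_0h$. The exact solution is a plane wave
$w_\theta$, so that $f=\partial_\nu w_\theta-\Lambda w_\theta$, the right-hand side
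is $\int_\Gamma f\conj v\dS$, and $\N{w_\theta}_{1,k}=\sqrt{2\pi}\,k$.

\begin{lemma}\label{lem:approx}
If $hk\ge1$ and $m\ge4hk$, there are functions $v_\theta\in V$, continuous in
$\theta$, such that $w=w_\theta-v_\theta$ satisfies, on each triangle,
\[
|w|+k^{-1}|\nabla w|+k^{-2}|Lw|\le C\,2^{-m}.
\]
In particular, $\varepsilon\le Ck2^{-m}$.
\end{lemma}

\begin{proof}
For $|\by|\le h$, the function $\theta\mapsto e^{ik\bd(\theta)\cdot\by}$ and its
product with $\bd(\theta)$ are periodic, entire, and bounded by $Ce^{hk\sinh1}$ for
$|\im\theta|\le1$. Their $n$-th Fourier coefficients are thus bounded by
$Ce^{hk\sinh1-|n|}$. Trigonometric interpolation at the $p$ equispaced angles has
an error of at most $Ce^{hk\sinh1-m}\le C2^{-m}$. Let $l_\ell$ be the Lagrange basis
of this interpolation, and set
\[
u_j(\bx)=w_\theta(\bx_j)\sum_{\ell}l_\ell(\theta)\,e^{ik\bd_\ell\cdot(\bx-\bx_j)},
\qquad v_\theta=\sum_j\varphi_ju_j .
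\]
Then $|w_\theta-u_j|+k^{-1}|\nabla(w_\theta-u_j)|\le C2^{-m}$ on the support of
$\varphi_j$. The pointwise bound follows from $w=\sum_j\varphi_j(w_\theta-u_j)$,
$Lw=2\sum_j\nabla\varphi_j\cdot\nabla(w_\theta-u_j)$ and
$|\nabla\varphi_j|\le C/h\le Ck$. The bound on $\varepsilon$ follows by
superposition, using \eqref{eq:herglotz}.
\end{proof}

\subsection{The method without stabilization}

\begin{theorem}\label{th:disc}
Let $hk_1\ge C_2$ and $m\ge4hk_1$. The classical PUM for problem {\rm(S)} has at
least $k_1^2/8$ spurious resonances in $[k_1/2,k_1]$, counted with multiplicity. At
each of them $\beta\le Ck^24^{-m}$, and either the matrix is singular or there is
an angle $\theta$ such that the Galerkin approximation $w_{\theta,h}$ of $w_\theta$
satisfies
\[
\frac{\N{w_\theta-w_{\theta,h}}_{1,k}}{\N{w_\theta}_{1,k}}\ge c\,k^{-2}\,2^{m},
\qquad\text{although}\qquad
\inf_{v\in V}\frac{\N{w_\theta-v}_{1,k}}{\N{w_\theta}_{1,k}}\le C\,2^{-m}.
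\]
\end{theorem}

\begin{proof}
The count is that of Theorem~\ref{th:pw}, with $W(k)=k^2/4$.
Lemmas~\ref{lem:blowup} and~\ref{lem:approx} give the bounds on $\beta$ and on the
best approximation error. If $\beta>0$, they also give a unit datum with
$\N{u-u_h}_{1,k}\ge c\,2^m/k$. By linearity and \eqref{eq:herglotz},
$u-u_h=\int_0^{2\pi}\omega(\theta)(w_\theta-w_{\theta,h})\,\mathrm d\theta$ with
$\N{\omega}_{L^1}\le1/2$. Hence
$\max_\theta\N{w_\theta-w_{\theta,h}}_{1,k}\ge c\,2^m/k$.
\end{proof}

\subsection{A dissipative stabilization}

We now add a penalty on the residual, with an imaginary coefficient. Terms of this
kind, and the argument below, are familiar from Galerkin least squares, Trefftz and
continuous interior penalty methods \cite{HH92,MW99,HMP11,Wu14}. We include the
result in order to isolate the role of conservation. Let $\Sigma^\circ$ be the part
of the mesh edges inside $\Omega$, let $[\partial_nw]$ be the jump of the normal
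derivative, and let $Rw=\partial_\nu w-\Lambda w$. For continuous, piecewise smooth
functions we set
\[
s(w,v)=\frac1{k^2}\sum_K\int_{K\cap\Omega}Lw\,\conj{Lv}\dV
+\frac1k\int_{\Sigma^\circ}[\partial_nw]\,\conj{[\partial_nv]}\dS
+\frac1k\int_\Gamma Rw\,\conj{Rv}\dS
\]
and $|w|_s=s(w,w)^{1/2}$. The method reads: find $u_h\in V$ such that
\begin{equation}\label{eq:diss}
b_k(u_h,v)+i\,s(u_h,v)=\int_\Gamma f\,\conj v\dS
+\frac ik\int_\Gamma f\,\conj{Rv}\dS\qquad\forall v\in V .
\end{equation}

\begin{proposition}\label{prop:diss}
For every $k\ge1/h$, problem \eqref{eq:diss} is uniquely solvable. If $m\ge4hk$ and
the exact solution is $w_\theta$, then
$\N{w_\theta-u_h}_{1,k}\le Ck2^{-m}\N{w_\theta}_{1,k}$.
\end{proposition}

\begin{proof}
Elementwise integration by parts gives
\[
b_k(w,v)=-\sum_K\int_{K\cap\Omega}Lw\,\conj v\dV
+\int_{\Sigma^\circ}[\partial_nw]\,\conj v\dS+\int_\Gamma Rw\,\conj v\dS .
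\]
Since $hk\ge1$, the multiplicative trace inequality, applied to $\calE v$ on each
triangle, yields $k\N{v}_{0,\Sigma^\circ}^2\le C\N{v}_{1,k}^2$. Together with
\eqref{eq:cont} for the impedance problem, which controls
$k\N{v}_{0,\Gamma}^2$, this shows that
\begin{equation}\label{eq:resid}
|b_k(w,v)|\le C|w|_s\N{v}_{1,k}\qquad\forall v\in H^1(\Omega).
\end{equation}
The inf-sup constant of $b_k$ on $H^1(\Omega)$ is at least $c/k$ \cite{CWM08,MS10}.
Hence $\N{w}_{1,k}\le Ck|w|_s$. Since $\im(b_k+is)(w,w)\ge|w|_s^2$, problem
\eqref{eq:diss} is uniquely solvable.

Let $e=w_\theta-u_h$ and $w=w_\theta-v_\theta$. The method is consistent, so that,
by \eqref{eq:resid},
\[
|e|_s^2\le|(b_k+is)(e,e)|=|(b_k+is)(e,w)|\le C|e|_s\big(\N{w}_{1,k}+|w|_s\big).
\]
The length of $\Sigma^\circ$ is at most $C/h\le Ck$, and
$\N{\Lambda w}_{0,\Gamma}\le C(k\N{w}_{0,\Gamma}+\N{\partial_\vartheta w}_{0,\Gamma})$.
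Lemma~\ref{lem:approx} thus gives $\N{w}_{1,k}+|w|_s\le Ck2^{-m}$. We conclude that
$\N{e}_{1,k}\le Ck|e|_s\le Ck^22^{-m}$.
\end{proof}

By \eqref{eq:herglotz} and \eqref{eq:cont}, the method \eqref{eq:diss} satisfies
$\N{F_k(u-u_h)}_Y\le Ck^22^{-m}\N{g}_Y$ for all $g$. On a fixed mesh and with
$m=\lceil4hk_1\rceil$, it is therefore exponentially accurate on the whole band
$[k_1/2,k_1]$, with $O(k_1)$ unknowns. By Corollary~\ref{cor:N}, every conservative
scheme for the same problem needs at least $(\frac3{16}-o(1))k_1^2$ unknowns.

\section{Conclusions}

An energy-conserving discretization that depends continuously on the wave number
cannot work on a whole band with asymptotically fewer unknowns than the Weyl number
of that band, and this number is sufficient. For the PUM and the PW-VEM the
obstruction is present whenever $hk$ exceeds a constant, and no number of plane
waves removes it. A method with $o(k^d)$ unknowns that is reliable on $[k/2,k]$
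must either give up the Hermitian structure, for instance by an imaginary
stabilization or by a different test space, or have a discontinuous dependence on
$k$ that goes beyond Remark~\ref{rem:jumps}.

We give no lower bound on the width of the intervals around the resonances in which
the error is large. They may be very narrow, so our results are compatible with the
good accuracy observed at individual wave numbers in \cite{LBA02,SH06,PPR}. It
remains open whether the classical PUM on large elements is accurate for most wave
numbers, and whether the lower bound of Theorem~\ref{th:pw} is the exact asymptotic
number of its resonances.

\end{document}
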